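# How good is Area Restricted Search?

Claude

*Autonomous unpublished manuscript*

## 1. ARS, patches, and the question of optimality

Imagine an animal that notices food only when it steps on it. Its prey lives in swarms, the swarms gather in patches, and the patches gather in larger patches. After each catch, the animal must decide how hard to look nearby, and what "nearby" should mean. Many species concentrate their effort around past finds, a behavior known as *Area Restricted Search* (ARS). Could an animal with perfect memory and unlimited computing power do much better?

Santini [1] approached this question by evolving a five-parameter walker on a field of square, depletable patches. The winners performed ARS, and Lévy walks were proposed as a model of their paths. The evidence is numerical and concerns one family of walkers. The same is true of other comparisons in the plane [2, 3], including recent ones on fractal fields [4]. The closest analytical treatments optimize a giving-up time within a fixed family of walks, mostly on a line [5, 6]. The theory of patch leaving [7, 8, 9] takes the travel time between patches as given, and Fauchald [10] models search in nested patches. Guinard and Korman [11] prove that intermittent inverse-square Lévy walks find a single target of unknown size in nearly optimal time, and [12] extends this to three dimensions. There the search ends at the first find.

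To my knowledge, none of this work determines the best intake that an arbitrary strategy can obtain from a depletable patchy field in the plane. That is the purpose of this paper.

- With one $p\times p$ patch in each $q\times q$ plot, the best rate is asymptotically $p^2/(p^2+q^2/(2p))$, and ARS attains it (Theorem 2.1).
- With any number of nested levels of patches, an explicit formula gives the best rate up to an absolute constant, and nested ARS attains it (Theorem 3.1).
- A single ARS rule with inverse-square excursions comes within a logarithmic factor of the optimum on all these fields (Theorem 5.1). Among rules built on such excursions the logarithm is unavoidable, and every other exponent loses a power (Theorem 5.2).

## 2. Optimality of ARS among square patches

The plane is divided into unit squares, the *sites*. A *field* is a set $F$ of sites, each holding one pellet. In each unit of time the forager moves to one of the four adjacent sites and eats the pellet there, if there is one. It senses nothing else, and food does not grow back. A *strategy* is any rule, possibly random, that uses the whole past. The forager remembers where it has eaten, so I shall say that a route *meets* a pellet whenever it contains a site of the original set $F$.

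Let $G(t)$ be the number of pellets eaten in the first $t$ sites of the path. The *rate* of a strategy on $F$ is $\liminf_t \mathbb E\,G(t)/t$. Ignorance of the placement of the food is expressed by a class of fields. The rate on a class is the infimum over its members, and $R^*$ is the supremum of this quantity over all strategies. By Fatou's lemma, an upper bound on $\limsup_t\mathbb E\,G(t)/t$ for a random member of the class also bounds $R^*$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

One device is used in both lower bounds on time. Given a region $V$, the *ghost path* is the path that the forager would follow, with the same random choices, if $V$ were emptied. It coincides with the real path up to and including the first find in $V$.

Tile the plane with $q\times q$ *plots*, and consider all fields with one solid $p\times p$ patch somewhere in each plot. The density is $\rho=p^2/q^2$. The periodic field of [1] belongs to this class.

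**Theorem 2.1.** *Uniformly in $1\le p\le q$,*
$$\frac1{R^*}=1+\frac{q^2}{2p^3}+O\Big(\frac q{p^2}\Big).$$
*Hence $R^*=(1+O(\sqrt\rho))\,p^2/(p^2+q^2/(2p))$. This rate is attained by ARS.*

*Proof.* In each plot, join rows $p,2p,3p,\dots$ into a zigzag of length at most $q^2/p+q$. It must meet the patch. Follow it from an end chosen by a fair coin. At the first pellet, locate a corner of the patch, eat the patch row by row, and move to an adjacent fresh plot. The times per plot are bounded by independent, uniformly bounded variables of mean at most $p^2+q^2/(2p)+Cq$. The law of large numbers gives one inequality.

For the other, place each patch independently and uniformly among its $H=(q-p+1)^2$ positions. Fix a plot $V$ other than the starting one, and condition on the other plots and on the forager's random choices. Let $h_i$ be the probability that one of the first $i$ ghost visits to $V$ meets the patch. Each visit is adjacent to the previous one or lies on the border of $V$. It therefore tests at most $p$ new positions, so $h_i-h_{i-1}\le\delta=p/H$.

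If the ghost makes $s$ visits by time $t$, the expected number of real visits before the first find is
$$\sum_{i\le s}(1-h_i)\ge\frac1\delta\sum_{i\le s}(1-h_i)(h_i-h_{i-1})\ge\frac{1-\delta}{2\delta}\,h_s .$$
The last step uses $2\sum h_i(h_i-h_{i-1})=h_s^2+\sum(h_i-h_{i-1})^2\le(1+\delta)h_s$.

Let $N$ be the expected number of patches found outside the starting plot. Summing over plots gives $t\ge\mathbb EG(t)+N(H/p-1)/2$, while $\mathbb EG(t)\le p^2(N+1)$. Thus $1/R^*\ge1+(H-p)/(2p^3)$, a bound that is trivial when $H<p$. ∎

This is Holling's disk equation [13], with the travel time $q^2/(2p)$ now derived from the geometry.

Call a strategy *blind* if its path ignores its finds. Placing each patch uniformly among $\lfloor q/p\rfloor^2$ disjoint positions shows that a blind strategy, such as a Lévy walk of any exponent, has rate at most $\lfloor q/p\rfloor^{-2}\sim\rho$. For small $\rho$, ARS thus gains a factor of at least about $2p/(1+2p\rho)$.

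*Remark.* The order in which the plots are cleared is free. A row gives mean square displacement of order $t^2$, and a spiral gives order $t$, with the same guarantee. Optimality therefore does not determine the displacement exponent measured in [1]. The role of Lévy laws will appear in Section 5.

## 3. Patches within patches

### 3.1 The environment

A *cell of level $k$* is a dyadic square of side $2^k$. It is *occupied* if it contains a pellet. A *profile* is a sequence $b_1,\dots,b_n\in\{1,2,3,4\}$, continued by $b_k=4$ for $k>n$. The plots are the cells of level $n$, so $q=2^n$.

The class $\mathcal F(b)$ consists of the fields in which every plot is occupied, and every occupied cell of level $k\ge1$ has exactly $b_k$ occupied children. These children may be placed in any way.

| Symbol | Meaning |
|---|---|
| $M_k=b_1\cdots b_k$, $M_0=1$ | pellets in an occupied cell of level $k$ |
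| $d_k=M_k/4^k$ | density in that cell, with $\rho=d_n$ |
| $\lambda_k=M_k/2^k$ | mean number of pellets in one of its rows |
| $L_k=\lambda_0+\dots+\lambda_k$ | scale of the catch along a line through a pellet |
| $T_k=L_k/d_k\ge2^k$ | scale of the time needed to find a pellet in the cell |
| $a_k=T_k/M_k=L_k/\lambda_k^2$ | the same time, per pellet gained |
| $\Lambda=a_0+\dots+a_n$ | total cost of a pellet |

Since $\lambda_{k+1}/\lambda_k=b_{k+1}/2$, we have $L_k\le L_{k+1}\le3L_k$. Consequently
$$a_{k+1}\ge4a_k\ \text{ if } b_{k+1}=1,\qquad a_{k+1}\le\tfrac34a_k\ \text{ if } b_{k+1}=4. \tag{1}$$

**Theorem 3.1.** *There are absolute constants $c,C$ such that, for every $n$ and every profile, the optimal rate on $\mathcal F(b)$ satisfies*
$$\frac c\Lambda\le R^*\le\frac C\Lambda,\qquad \Lambda=\sum_{k=0}^n\frac{4^k}{M_k^2}\sum_{j=0}^k\frac{M_j}{2^j}.$$
*The lower bound is attained by nested ARS.*

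The lower bound is proved in Section 3.2 and the upper bound in Section 4. Blind strategies have rate at most $\rho$, because under uniformly random placement each site holds a pellet with probability $\rho$.

**Example I.** Let each plot contain one patch of side $p$, itself holding one pellet in each subcell of area $1/\delta$. The profile consists of four runs, with values $1,4,1,4$. Summing geometric series gives
$$\frac1{R^*}\asymp\frac1\delta+\frac{q^2(1+\delta p)}{\delta^2p^4}.$$
For $\delta=1$ this is the order found in Theorem 2.1.

(end of example)

**Example II.** Let $M_k\asymp2^{\alpha k}$ for $k\le n$, so that the food is a fractal of dimension $\alpha$ up to scale $q$. Then
$$R^*\asymp\begin{cases}1&\alpha>1,\\ (\log q)^{-2}&\alpha=1,\\ q^{2\alpha-2}&\alpha<1,\end{cases}$$
while a blind walker obtains $O(q^{\alpha-2})$. Above dimension one, ARS keeps a rate bounded away from zero however small the mean density becomes.

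(end of example)

### 3.2 Forays and nested ARS

Animals have been observed to search in loops that return to their starting point, called *forays* [14]. I shall use the following version.

For a *foray of size $k$* from $x$, draw the circle of radius $r=2^{k+2}$ around the center of $x$. Choose a line with uniform direction and with signed distance from the center uniform in $[-r,r]$. The forager walks around the triangle formed by the center and the resulting chord, visiting every site that its sides cross. This takes between $2^k$ and $2^{k+5}$ steps.

For later use, call a nonempty field *$K$-regular* with profile $b$ if
$$M_k/K\le\#\{y\in F:|y-x|_\infty<2^k\}\le KM_k\qquad(x\in F,\ k\ge0).$$
This condition involves no dyadic grid. Every member of $\mathcal F(b)$ is 9-regular. The next lemma is a discrete form of Mattila's energy bound for projections [15].

**Lemma 3.2.** *Let $F$ be $K$-regular, and let $S\subset F$ satisfy $|y-x|_\infty<2^{k+1}$ for all $y\in S$. A foray of size $k$ from $x$ meets $S$ with probability at least $|S|/(288K2^kL_k)$.*

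*Proof.* Let $Z$ count the sites of $S$ crossed by the chord. Each is crossed with probability between $1/(2r)$ and $\sqrt2/(2r)$. Two sites at distance $D$ can both be crossed only for a fraction at most $\sqrt2/D$ of the directions, so both are crossed with probability at most $1/(rD)$. Grouping distances dyadically gives
$$\mathbb EZ^2\le\frac{|S|}r\Big(1+\sum_{i=1}^{k+2}\frac{KM_i}{2^{i-1}}\Big)\le\frac{18K|S|L_k}{r}.$$
Now use $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

*Nested ARS* clears a cell of level $k+1$, starting from a pellet found in it, as follows.

1. Clear the child containing that pellet. (A single site is already cleared.)
2. If fewer than $b_{k+1}$ children have been cleared, make forays of size $k$ from the current pellet until one meets a pellet in an uncleared child.
3. Walk to that pellet, clear its child, and return to step 2.

Leaving after a fixed count is the classical rule for regularly distributed prey [8]. When a plot is cleared, the forager enters an adjacent fresh plot and finds a first pellet there by forays of size $n$.

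By Lemma 3.2, each foray of size $k$ succeeds with probability at least $c2^k/T_k$. A search at that size therefore takes expected time at most $CT_k$. There are at most $M_n/M_k$ such searches per plot, so $m$ plots are cleared in expected time at most $CmM_n\Lambda$. Markov's inequality gives $R^*\ge c/\Lambda$.

## 4. Can anybody do better?

A cleverer forager might follow a curved route, learn from its failures, or search at several scales with the same steps. We must show that all this gains at most a constant factor.

Let each cell of level $j\in\{1,\dots,n\}$ independently select a uniform set of $b_j$ children. A site holds a pellet if it is reached from its plot through selected children. This gives a random member of $\mathcal F(b)$. I shall prove that every strategy satisfies
$$\mathbb EG(t)\le Ct/\Lambda\qquad\text{for all }t\ge q. \tag{2}$$
The geometric ingredient, proved in the Appendix, says that no route is much better than a random chord.

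**Lemma 4.1.** *Let $V$ be a cell of level $k\le n$, and let $A\subset V$ be a fixed connected set of at least $2^k$ sites. Given that $V$ is occupied, $A$ meets $F$ with probability at most $C|A|/T_k$.*

### 4.1 Setting up the count

Let $\tau_V$ be the time of the first find in the cell $V$. Let $N_j$ be the expected number of cells of level $j$ with $\tau_V\le t$. Thus $N_0=\mathbb EG(t)$, which we may assume positive. Since $N_j\le b_{j+1}N_{j+1}$, the numbers
$$y_j=M_jN_j/N_0$$
are nondecreasing, with $y_0=1$.

For $V$ of level $j$, let $\mathcal G_V$ be generated by the forager's random choices and the selections of all cells not contained in $V$. It determines the ghost path and whether $V$ is occupied.

Take any $s$ successive ghost visits to $V$, chosen on the basis of $\mathcal G_V$. Add the border of $V$ and a segment joining the first visit to the border. The result is connected and has at most $s+5\cdot2^j$ sites. By Lemma 4.1, there is an absolute $C_1\ge1$ such that
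$$\mathbb P(\text{these visits meet }F\mid\mathcal G_V)\le C_1(s+2^j)/T_j. \tag{3}$$

Put $\varepsilon=1/(48C_1)$. Call a level $j\le n$ *hard* if $2^j\le\varepsilon T_j$, and *easy* otherwise. At a hard level, put $s_j=\lfloor\varepsilon T_j\rfloor\ge\varepsilon T_j/2$. For $s\le s_j$, the bound (3) is then at most $1/24$.

### 4.2 One level at a time

I claim that every hard level satisfies
$$T_jN_j\le Ct. \tag{4}$$
Let $s$ be the number of ghost visits to $V$ by time $t$. With conditional probability at least $1/2$, the first $\min(s,s_j)$ of them find nothing, and so they are real visits. The expected real time in $V$ is thus at least $\min(s,s_j)/2$. Also
$$T_j\,\mathbb P(\tau_V\le t\mid\mathcal G_V)\le C\big(\min(s,s_j)+2^j\mathbf 1_{s\ge1}\big),$$
by (3) when $s\le s_j$, and trivially otherwise.

The event $s\ge1$ says that the real path visits $V$. That path visits at most $8t/2^j$ cells of level $j$, since $2^j$ consecutive sites of a path meet at most four. Summing over $V$ proves (4).

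### 4.3 All levels together

Divide the levels $0\le j\le n$ into four groups.

*Levels with $b_{j+1}=1$.* By (1), their total contribution to $\Lambda$ is at most $\Lambda/4$. Assume $b_{j+1}\ge2$ in the other three groups.

*Easy levels.* Here $\lambda_j>\varepsilon L_j$. Hence $a_j<1/(\varepsilon^2L_j)$ and, for $j\ge1$, $L_{j-1}<(1-\varepsilon)L_j$. Since $L_0=1$, these levels have $\sum a_j\le\varepsilon^{-3}$. As $N_0\le t$, they satisfy $N_0\sum a_j\le Ct$.

*Hard levels with $y_{j+1}>\frac32y_j$.* By (4), $a_jN_0=T_jN_j/y_j\le Ct/y_j$. The sum of $1/y_j$ over these levels is at most 3, so again $N_0\sum a_j\le Ct$.

*Hard levels with $y_{j+1}\le\frac32y_j$.* Here $N_j\ge\frac43N_{j+1}$. Let $V^+$ be the parent of $V$, and call $V$ *late* if $\tau_{V^+}<\tau_V\le t$. The expected number of late cells of level $j$ is $N_j-N_{j+1}\ge N_{j+1}/3$.

The *search* for a late cell consists of the visits to $V$ during $(\tau_{V^+},\tau_V]$. Call the cell *lucky* if there are at most $s_j$ such visits.

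Let $\sigma$ be the time of the ghost's first find in $V^+$, which is $\mathcal G_V$-measurable. If $V$ is lucky, then $\sigma=\tau_{V^+}\le t$, and one of the next $s_j$ ghost visits to $V$ meets $F$. Moreover, $\sigma\le t$ always implies $\tau_{V^+}\le t$. By (3),
$$\mathbb P(V\text{ is lucky})\le\mathbb P(\tau_{V^+}\le t)/24 .$$
The expected number of lucky cells is therefore at most $N_{j+1}/6$. This leaves, in expectation, at least $N_{j+1}/6\ge N_0/(24M_j)$ late cells whose search takes more than $\varepsilon T_j$ steps. Searches at level $j$ thus use expected time at least $\varepsilon a_jN_0/24$.

No step belongs to two searches, even at different levels. Indeed, during the search for $V$, the parent $V^+$ is the smallest cell around the current site in which food was found earlier. So this group also satisfies $N_0\sum a_j\le Ct$.

Adding the groups gives $\frac34\Lambda N_0\le Ct$. This proves (2) and completes the proof of Theorem 3.1. ∎

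## 5. Walking without a map

Nested ARS knows the profile and the dyadic grid. We now remove both assumptions.

### 5.1 The algorithm

Fix *shares* $w_k\ge0$ with $\sum_{k\ge0} w_k=1$. Give forays the size distribution
$$\pi_k=w_k2^{-k}/z,\qquad z=\sum_k w_k2^{-k}.$$
Up to constants, $w_k$ is the share of foray time spent at size $k$. A Lévy law with length density proportional to $\ell^{-\mu}$ corresponds to $w_k\propto2^{(2-\mu)k}$, so equal shares mean the inverse-square law. Reynolds [16] found inverse-square loops optimal for locating one target from a fixed center. Here every pellet becomes a center.

The forager spirals until it finds a pellet $x_0$. It then runs rounds with intensities $\beta=1,2,4,\dots$. A round consists of marking $x_0$ as claimed and *treating* it. To treat a pellet $x$:

1. Make a Poisson number of independent forays from $x$, with mean $\beta z$.
2. Claim every pellet met on them that is still unclaimed in this round.
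3. Walk the same forays again, stopping to treat each pellet claimed in step 2.

If the treatment of $x_0$ ends, the next round begins.

### 5.2 Results

**Theorem 5.1.** *Let $F$ be $K$-regular with profile $b$, and suppose that*
$$\sum_{k\ge0}\exp(-Bw_k/a_k)\le\tfrac12 .$$
*Then the rate of this rule on $F$ is at least $c_K/B$, where $c_K>0$ depends only on $K$. One may always take $B=\sum_ka_k/w_k$.*

*Proof.* The last assertion follows from $e^{-x}\le1/(2x)$. Note also that $B\ge\ln2$, since $a_0=1$.

Fix a round, and assign the forays to all pellets in advance. The numbers of forays of size $k$ are independent Poisson variables of mean $\beta w_k2^{-k}$. Write $x\to y$ if a foray of $x$ meets $y$. The round never ends exactly when infinitely many pellets can be reached from $x_0$. We show that this is likely once $\beta$ is a large multiple of $B$. The argument merges clusters scale by scale, in the spirit of long-range percolation [17].

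*Classes.* We use the standard construction of cubes from nets [18], with all distances in the supremum norm. Put $H=512K^2$ and $k_0=0$. Let $k_m$ be the first level with $M_{k_m}\ge HM_{k_{m-1}}$. Then $k_m\ge k_{m-1}+3$ and $M_{k_m}<4HM_{k_{m-1}}$.

Let $X_0=F$, and let $X_m$ be a maximal subset of $X_{m-1}$ with mutual distances at least $2^{k_m}$. Attach each point of $X_{m-1}$ to a nearest point of $X_m$. The descendants of a point $u\in X_m$ form a *class of stage $m$*.

This class lies within distance $\frac872^{k_m}$ of $u$. It also contains every pellet within $2^{k_m}/8$ of $u$, because the ancestor of such a pellet in $X_{m-1}$ is within $(\frac18+\frac17)2^{k_m}<2^{k_m}/2$ of $u$. Its size is therefore between $M_{k_m}/(64K)$ and $4KM_{k_m}$. In particular, the children $V_i$ of a class $V$ have relative sizes $p_i=|V_i|/|V|\le1/2$.

*Cores.* We define a set $W(V)\subset V$ of mutually reachable pellets, and put $f(V)=|W(V)|/|V|$. At stage 0, $W(V)=V$.

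At stage $m\ge1$, let $\ell=k_m+1$ and $f_i=f(V_i)$, with the children numbered so that $f_1$ is largest. *Accept* $V_1$. Accept any other $V_i$ if forays of size $\ell$ lead from $W(V_1)$ to $W(V_i)$ and from $W(V_i)$ to $W(V_1)$. Let $W(V)$ be the union of the cores of the accepted children.

The children's cores are independent of one another and of the forays of size $\ell$. Each child has at least $M_\ell/(1024HK)$ pellets. Given the cores, Lemma 3.2 shows that the number of linking forays in each direction is Poisson with mean at least
$$f_1f_iE_m,\qquad E_m=\gamma\beta w_\ell/a_\ell,$$
where $\gamma>0$ depends only on $K$. So $V_i$ is rejected with probability at most $2e^{-f_1f_iE_m}$.

Suppose $\beta\ge3000B/\gamma$, and put $\eta_m=e^{-E_m/4}$. The hypothesis gives $E_m>2000$ and $\eta=\sum\eta_m<10^{-6}$.

*The recursion.* Define $v_0=0$ and $v_m=\frac78v_{m-1}+6\eta_m$. Then $v_m\le6\eta$ and $\sum v_m\le48\eta$. I claim that every class of stage $m$ satisfies
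$$\operatorname{Var}f\le v_m,\qquad\mathbb E(1-f)\le\sum_{i=1}^m\Big(2\eta_i+\frac{v_{i-1}}{24}\Big)\le4\eta .$$
Assume this at stage $m-1$, and write $v=v_{m-1}$. By Chebyshev's inequality, any given child has $f_i<1/2$ with probability at most $16v$. There are at least two children, so $\mathbb P(f_1<1/2)\le(16v)^2$.

Write $f(V)=\sum p_if_i-\Delta$, where $\Delta\in[0,1]$ is the part rejected. When $f_1\ge1/2$, the quantity $2f_ie^{-f_1f_iE_m}$ is always at most $2/E_m$, and it is at most $2\eta_m$ if $f_i\ge1/2$. Hence
$$\mathbb E\Delta\le2\eta_m+32v/E_m+256v^2\le2\eta_m+v/24 .$$
This proves the bound on the mean. Since $\sum p_i^2\le1/2$,
$$\operatorname{Var}f(V)\le\tfrac32\operatorname{Var}\sum p_if_i+3\mathbb E\Delta^2\le\tfrac34v+6\eta_m+\tfrac18v=v_m ,$$
which completes the induction.

The probability that some class containing $x_0$ has $f<1/2$ or is rejected is at most $\sum_m(16v_{m-1}+2\eta_m)\le770\eta<1/2$. Outside this event, $x_0$ belongs to arbitrarily large cores, and the round never ends.

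*The rate.* With probability at least $1/2$, therefore, some round with $\beta\le C_KB$ never ends. In such a round, the $N$th treatment starts after at most twice the total foray length of the first $N-1$ treated pellets. In order of treatment these lengths are independent and identically distributed, with mean at most $32\beta$. The law of large numbers gives $\liminf G(t)/t\ge1/(64\beta)$, and Fatou's lemma finishes the proof. ∎

Three choices of shares are of interest. In each we use $a_k\le(3/4)^{k-n}a_n$ for $k>n$, which follows from (1).

**(i) Inverse square with a cutoff.** Given any $N\ge n$, take $w_k=1/(N+8)$ for $k\le N$, and $w_k=(7/8)^{k-N}/(N+8)$ for $k>N$. Then $B=\sum a_k/w_k\le7(N+8)\Lambda$. One rule thus attains a fraction $c/(N+8)$ of $R^*$ for every profile with $q\le2^N$.

**(ii) No information at all.** Take $w_k\propto1/((k+2)\ln^2(k+2))$. This parameter-free rule is within a factor $O(\log q\,(\log\log q)^2)$ of the optimum for every profile.

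**(iii) Known profile, no grid.** Let $A=\sum_{k\ge0}a_k\le4\Lambda$, and take
$$B=\sum_k a_k\ln(2A/a_k),\qquad w_k=a_k\ln(2A/a_k)/B .$$
The hypothesis of the theorem holds with equality. Let $w'$ be the shares of (i) with $N=n$. Jensen's inequality, applied twice, gives
$$\sum_k\frac{a_k}A\ln\frac A{a_k}\le\sum_k\frac{a_k}A\ln\frac1{w'_k}\le\ln\big(7(n+8)\big).$$
For $K\ge9$, the optimal rate on all $K$-regular fields with profile $b$ therefore lies between $c_K/(\Lambda\ln(n+8))$ and $C/\Lambda$. The formula of Theorem 3.1 survives the removal of the grid, up to a factor $\log\log q$.

### 5.3 Why the inverse square?

Call a strategy a *foray searcher with shares $w$* if, after its first find, it enters new sites only during forays. Each foray must start from a site of $F$ and be completed before the next begins. Its size, with law $\pi$, and its chord are drawn independently of the past. The choice of starting sites is unrestricted. The rule of Section 5.1 is an example.

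**Theorem 5.2.** *For every foray searcher and every $n$, there is a profile with $q=2^n$ on which its rate is at most $CR^*/(n+1)$. If $w_i\propto2^{(2-\mu)i}$ with $\mu\ne2$, up to an arbitrary cutoff, this improves to $C_\mu q^{-\kappa}R^*$, where $\kappa=\kappa(\mu)>0$.*

*Proof.* For $0\le k\le n$, take $b_j=1$ for $j\le k$ and $b_j=3$ for $k<j\le n$. For $j\le k$ we have $a_j\le2\cdot4^j$. For $k<j\le n$ we have $\lambda_j=2^{-k}(3/2)^{j-k}$ and $L_j\le2+3\lambda_j$. Hence $\Lambda\le C4^k$ and $R^*\ge c4^{-k}$.

Choose a field of this profile with each pellet in the lower left corner of its level-$k$ cell. Distinct pellets are then at distance at least $2^k$, so a foray of size $i\le k-3$ meets no other pellet.

Let $i\ge k-2$ and $k<j\le i+3$. At most $9M_j$ pellets lie at supremum distance in $[2^{j-1},2^j)$ from the start of the foray. Each is met with probability at most $C2^{-j}$. For the chord this was shown in Lemma 3.2, and for the other two sides it follows from rotational symmetry. Since $\lambda_j$ grows geometrically above level $k$, the expected number of other pellets met is at most
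$$C\lambda_{i+3}\le C\,2^i4^{-k}(3/4)^{\min(i,n)-k}.$$

A foray of size $i$ lasts at least $2^i$ steps, and $\sum\pi_i2^i=1/z$. By the elementary renewal theorem, at most $zt+o(t)$ forays start by time $t$, in expectation. The rate $R$ therefore satisfies
$$\frac R{R^*}\le C\sum_{i\ge k-2}w_i\,(3/4)^{\min(i,n)-k}. \tag{5}$$
When these sums are added over $k=0,\dots,n$, each $w_i$ receives a coefficient less than 8. Some $k$ therefore gives the first assertion.

For $\mu>2$, take $k=n$ in (5), which gives $C_\mu q^{2-\mu}$. For $\mu<2$, let $N$ be the largest size used. If $N\le n-3$, the choice $k=n$ gives zero. Otherwise take $k=0$ and split the sum at $i=n/2$. This gives $C_\mu\big(q^{-(2-\mu)/2}+(3/4)^{n/2}\big)$. ∎

\* \* \*

Choice (i) with $N=n$ matches Theorem 5.2. Among foray searchers, the price of not knowing the profile is thus exactly of order $\log q$, and 2 is the only exponent that avoids losing a power of $q$.

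These results assume homogeneous fields, in which patches of one scale hold comparable amounts of food, and a forager that can retrace its steps. They do not cover widely varying patch sizes at a single scale. Nor do they say how close the particular five-parameter walker of [1] comes to the optimum.

## Appendix. Curves and random fields

We prove Lemma 4.1. For straight lines and random Cantor sets, bounds of this type are due to Peres and Solomyak [19]; see [20, 21] for recent sharp forms. Here we need arbitrary connected sets and arbitrary profiles. We use the following part of Jones's traveling salesman theorem [22].

*For a compact connected set $\Gamma\subset\mathbb R^2$ and a dyadic square $Q$, let $\omega(Q)$ be the width of the narrowest strip containing $\Gamma\cap3Q$. Then $\sum_Q\omega(Q)^2/\operatorname{side}(Q)\le C\operatorname{length}(\Gamma)$.*

Throughout, probabilities are conditional on $V$ being occupied. A subcell of level $j$ is then occupied with probability $d_k/d_j$. The set $A$ can be traversed in at most $2|A|$ steps, so it meets at most $12|A|/2^j$ cells of level $j\le k$.

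### A.1 Useful levels

Call a level $j\in\{1,\dots,k\}$ *thin* if $b_j\le3$. Call it *useful* if it is thin and the next thin level below it, denoted $j'$, exists and satisfies $j'\ge j-2$. Let $U$ be the sum of $\lambda_j$ over the useful levels.

Let $j\le k-3$. If none of $j+1,j+2,j+3$ is useful, at most one of them is thin, and so $\lambda_j\le\lambda_{j+3}/2$. Otherwise $\lambda_j\le8\lambda_i$ for a useful $i$ among them. Summing, and bounding the top three terms by $7\lambda_k$, gives
$$L_k\le L_k/2+24U+7\lambda_k .$$
If $\lambda_k\ge L_k/28$, then $T_k\le28|A|$ and the lemma is trivial. We may therefore assume $U\ge L_k/96$.

### A.2 Where the route is far from straight

Call a cell $Q$ of useful level $j$ *wide* if the convex hull of the centers of the sites of $A\cap Q$ contains a square of side $2^{j-2}$. Call it *narrow* otherwise. Jones's theorem, applied to a spanning tree of $A$, gives
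$$\sum_{Q\text{ wide}}\operatorname{side}(Q)\le C|A| .$$
Give each cell of level $j$ the weight $\lambda_j$. Let $A'$ consist of the sites of $A$ whose wide ancestors have total weight at least $U/2$. If $F$ meets $A'$, the occupied wide cells have at least that weight. Writing $j$ for the level of $Q$, Markov's inequality gives
$$\mathbb P(F\cap A'\ne\emptyset)\le\frac2U\sum_{Q\text{ wide}}\lambda_j\frac{d_k}{d_j}=\frac{2d_k}U\sum_{Q\text{ wide}}2^j\le\frac{C|A|}{T_k}.$$

### A.3 The first pellet

It remains to bound $h=\mathbb P(F\cap A''\neq\emptyset)$, where $A''=A\setminus A'$. Assume $h>0$. We adapt the first-hit argument of Lyons [23] and of Benjamini, Pemantle and Peres [24].

Order the sites depth first in the tree of cells. Let $m$ be the law of the first site of $F\cap A''$, given that there is one. If $x,y\in A''$ and $x$ precedes $y$, then
$$\mathbb P(y\in F\mid x\text{ is first})\ge\mathbb P(y\in F\mid x\in F). \tag{6}$$

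To see this, condition on $x\in F$. The absence of earlier pellets is an intersection of independent events, one for each ancestor of $x$. Only the event for the smallest common ancestor of $x$ and $y$ affects $y$. Its probability decreases as more children preceding that of $x$ are selected. Selecting the child containing $y$ leaves one fewer selection for the other two children, and so makes the event at least as likely. The content of the child containing $y$ is independent of the event. Bayes' rule now gives (6).

For $y\in A''$, it follows that
$$d_k=\mathbb P(y\in F)\ge h\sum_{x\le y}m(x)\,\mathbb P(x,y\in F)/d_k .$$
Averaging over $y$ with respect to $m$, and using symmetry, we obtain
$$h\le2/\mathbb EZ_0^2,\qquad Z_0=m(F)/d_k. \tag{7}$$

### A.4 The second moment

Let $Z_j$ be $d_j/d_k$ times the total $m$-mass of the occupied cells of level $j$. Then $Z_k,\dots,Z_0$ is a martingale.

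For a cell $Q$ with children $Q_i$, put $D(Q)=\sum_i\big(m(Q_i)-m(Q)/4\big)^2$. The mass of $b$ uniformly selected children has variance $b(4-b)D(Q)/12$, which is at least $D(Q)/4$ for $1\le b\le3$. Orthogonality of the increments and $d_{j-1}\ge d_j$ give
$$\mathbb EZ_0^2\ge\frac1{4d_k}\sum_{j\text{ thin}}d_j\sum_{Q\text{ of level }j}D(Q). \tag{8}$$

Let $Q$ be narrow, of level $j$. Suppose that each child of $Q$ contained a cell of level $j'$ whose four children all meet $A$. A point lies in the convex hull of any four points taken one from each of its quadrants. The centers of these four cells would therefore lie in the hull of $A\cap Q$. They are at distance at least $2^{j'-1}$ from both midlines of $Q$, so the hull would also contain the central square of side $2^{j'}\ge2^{j-2}$. This contradicts narrowness.

Hence $Q$ has a child $Q_1$ in which every cell of level $j'$ has a child of mass zero. If $m(Q_1)\le m(Q)/8$, then $D(Q)\ge m(Q)^2/64$. Otherwise some cell $Q'\subset Q_1$ of level $j'$ has mass at least $m(Q)/32$, and $D(Q')\ge2^{-14}m(Q)^2$.

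Each thin level is used at most twice, once as $j$ and once as $j'$, and $d_{j'}\ge d_j$. So (8) yields
$$\mathbb EZ_0^2\ge\frac{2^{-17}}{d_k}\,\Sigma,\qquad\Sigma=\sum_{Q\text{ narrow}}d_j\,m(Q)^2 .$$

Finally, the narrow ancestors of every site of $A''$ have total weight more than $U/2$. By the Cauchy–Schwarz inequality,
$$\frac{U^2}4\le\Big(\sum_{Q\text{ narrow}}\lambda_jm(Q)\Big)^2\le\Sigma\sum_{j\text{ useful}}\frac{\lambda_j^2}{d_j}\cdot\frac{12|A|}{2^j}=12\,\Sigma\,|A|\,U .$$
Thus $\mathbb EZ_0^2\ge cL_k/(d_k|A|)=cT_k/|A|$, and (7) gives $h\le C|A|/T_k$. ∎
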